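# A short proof of the Hori–Vafa formula by leading coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bertram–Ciocan-Fontanine–Kim formula for the $J$-function of a Grassmannian, including its torus-equivariant form. We represent cohomology classes by alternating polynomials. Only lines contribute to the quantum differential equation, and they act on these polynomials by taking leading coefficients. The formula then follows from division with remainder. The proof uses no Quot schemes, no localization on spaces of curves, and no Schubert calculus, classical or quantum.

## 1. The theorem

Let $G=G(r,n)$, with $0<r<n$, be the Grassmannian of $r$-planes in $\mathbb C^n$, and let $U$ be its tautological subbundle. The torus $T=(\mathbb C^*)^n$ acts on $\mathbb C^n$ with weights $-\lambda_1,\dots,-\lambda_n$. Put $R=\mathbb C[\lambda_1,\dots,\lambda_n]$ and
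$$
\sigma=\sum_{i=1}^r x_i,\qquad \Delta=\prod_{i<j}(x_i-x_j),\qquad p(z)=\prod_{j=1}^n(z-\lambda_j),\qquad \varepsilon=(-1)^{r-1}.
$$

A symmetric polynomial in $R[x_1,\dots,x_r]$ defines a class in $H_T^*(G)$, by taking the $x_i$ to be the Chern roots of $U^*$. For an alternating polynomial $F$, write $[F]$ for the class of $F/\Delta$. Let $\mathcal A$ be the $R$-module of alternating polynomials of degree less than $n$ in each variable. It contains $\Delta$, and $[\Delta]=1$.

Rational functions of $\hbar$ are always expanded in $\hbar^{-1}$. For $a\in H^*_T(G)$ and $d\ge1$, use the space of stable maps $\overline M_{0,2}(G,d)$ to define
$$
S_d(a)=\mathrm{ev}_{1*}\frac{\mathrm{ev}_2^*a}{\hbar-\psi_1},\qquad L_d(a)=\mathrm{ev}_{1*}\mathrm{ev}_2^*a .
$$
Put $S_0(a)=a$. As in [BCK, §2], the $J$-function is
$$
J^G=e^{t\sigma/\hbar}\sum_{d\ge0}e^{dt}S_d(1).
$$
By the string equation, $S_d(1)$ is also the push-forward of $1/(\hbar(\hbar-\psi))$ from $\overline M_{0,1}(G,d)$.

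For any polynomial $F\in R[x_1,\dots,x_r]$, put
$$
I_d(F)=\varepsilon^d\sum_{\substack{k_1,\dots,k_r\ge0\\ k_1+\dots+k_r=d}}
\frac{F(x_1+k_1\hbar,\dots,x_r+k_r\hbar)}{\prod_{i=1}^r\prod_{l=1}^{k_i}p(x_i+l\hbar)} .
$$
If $F$ is alternating, each coefficient of this series in $\hbar^{-1}$ is an alternating polynomial, so $[I_d(F)]$ is defined.

**Theorem.** *For all $F\in\mathcal A$ and $d\ge0$, we have $S_d[F]=[I_d(F)]$. In particular, taking $F=\Delta$,*
$$
J^G=e^{t\sigma/\hbar}\sum_{k_1,\dots,k_r\ge0}(\varepsilon e^{t})^{k_1+\dots+k_r}
\frac{\prod_{i<j}\bigl(x_i-x_j+(k_i-k_j)\hbar\bigr)}{\prod_{i<j}(x_i-x_j)\,\prod_{i=1}^r\prod_{l=1}^{k_i}p(x_i+l\hbar)}. \tag{1}
$$

Formula (1) is [BCK, Theorem 1.5′]. Its coefficients are polynomial in $\lambda$, and setting $\lambda=0$ gives [BCK, Theorem 1.5].

**Corollary (the Hori–Vafa conjecture).** *Let $\mathbf P=(\mathbb P^{n-1})^r$ and $\mathcal D_\Delta=\prod_{i<j}(\hbar\partial_{t_i}-\hbar\partial_{t_j})$. Then, both equivariantly and non-equivariantly,*
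$$
J^G=e^{-\sigma(r-1)\pi\sqrt{-1}/\hbar}\;\frac{\mathcal D_\Delta J^{\mathbf P}}{\Delta}\bigg|_{t_i=t+(r-1)\pi\sqrt{-1}} .
$$

## 2. Earlier proofs, and what is new

The conjecture comes from [HV, Appendix A]. Bertram, Ciocan-Fontanine and Kim [BCK] gave two proofs. The first compares stable maps with a Quot scheme and localizes on the latter. The second uses Martin's integration formula, together with either the rim-hook rule or the Vafa–Intriligator formula.

The result also follows from quasimap wall-crossing [CK] combined with Webb's abelianization theorem [W]. Givental and Yan [GY] prove a $K$-theoretic version by localization on spaces of stable maps.

The simplest earlier route that I know is the quantum Satake argument of Golyshev–Manivel [GM] and Galkin–Golyshev–Iritani [GGI, §6]. It has four steps.

1. Identify the Schubert classes with Schur polynomials, and hence $H^*(G)$ with $\bigwedge^rH^*(\mathbb P^{n-1})$.
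2. Invoke Bertram's quantum Pieri rule [Be], of which the divisor case suffices. Buch's elementary proof [Bu] reduces this rule, using general flags, to the classical Pieri rule on $G(r+1,n)$.
3. Match that rule with the exterior power of the quantum connection of $\mathbb P^{n-1}$.
4. Compare fundamental solutions, using the known solution for $\mathbb P^{n-1}$.

The equivariant forms of this correspondence need further input. Korff and Vasilev [KV] use factorial Schur polynomials and Mihalcea's work on the equivariant quantum Pieri rule [M]. Cotti and Varchenko [CV] use stable envelopes.

**What is new here is the proof.** Like the Satake argument, it determines the quantum differential equation and then solves it. The simplification is that steps 1–3, together with the theorems they quote, are replaced by the two short lemmas below, both proved in full. Step 4 becomes the cancellation of one factor.

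The key observation is that $F/\Delta$ has degree at most $n-r$ in each variable, while the correspondence defined by lines involves integration over $\mathbb P^{n-r}$. That integral therefore just extracts a leading coefficient. No basis of cohomology is chosen, and we never need to know that $F\mapsto[F]$ is injective or surjective. The equivariant case takes no additional work.

Several ideas are borrowed. Lemma 1 uses Buch's kernel of a rational curve [Bu]. Replacing curves by linear subspaces is the "quantum equals classical" idea of [BKT]. The two push-pull operations in Lemma 2 appear as annihilation and creation operators in [KV], following work of Gorbounov, Korff and Stroppel. No result of these papers is assumed.

## 3. The proof

### Standard facts

We use the following general facts.

**(a) Fixed points.** A class in $H^*_T(G)$ is determined by its restrictions to the fixed points, which are the coordinate planes. At such a point $x_1,\dots,x_r$ become $r$ distinct $\lambda_j$'s, so
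$$
\Delta\ne0\quad\text{and}\quad p(x_1)=\dots=p(x_r)=0 .
$$
We also use the fixed-point integration formula on a projective space [AB].

**(b) Dimension.** For $d\ge1$, the stack $\overline M_{0,2}(G,d)$ is smooth and proper, of pure dimension $\dim G+nd-1$ [FP].

**(c) The quantum differential equation** [Gi, §6]. Written degree by degree, it says that for $d\ge1$,
$$
(\sigma+d\hbar)\,S_d(a)=S_d(\sigma a)+\sum_{e=1}^d e\,S_{d-e}(L_ea). \tag{2}
$$

Nothing in (2) is special to Grassmannians. To recall its derivation, push forward $\mathrm{ev}_2^*a\cdot\mathrm{ev}_3^*\sigma\cdot\hbar/(\hbar-\psi_1)$ from $\overline M_{0,3}(G,d)$ by $\mathrm{ev}_1$. The divisor equation gives the left side. For the right side, write $\hbar/(\hbar-\psi_1)=1+\psi_1/(\hbar-\psi_1)$, and replace $\psi_1$ in the numerator by the boundary divisor separating the first marked point from the other two. This gives $\sum_{e=0}^dS_{d-e}((\sigma\star a)_e)$, where $(\sigma\star a)_e$ is the degree-$e$ term of the quantum product. That term is $\sigma a$ for $e=0$, and $eL_ea$ for $e>0$ by the divisor equation.

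### Only lines contribute

**Lemma 1.** *$L_d=0$ for $d\ge2$.*

*Proof.* Let $f:C\to G$ be a genus-zero stable map of degree $d$. The subspace
$$
H^0(C,f^*U)\subset H^0(C,\mathcal O^n)=\mathbb C^n
$$
lies in every plane of $f(C)$. By Riemann–Roch it has dimension at least $r-d$. So if $A$ and $B$ are the images of the marked points, then $m=\dim A/(A\cap B)$ is at most $d$.

Given $A$ and $m$, choosing first $A\cap B$ and then $B$ takes
$$
m(r-m)+m(n-r)=m(n-m)\le d(n-1)
$$
parameters. For $d\ge2$ this is less than $nd-1$. By (b), the map $(\mathrm{ev}_1,\mathrm{ev}_2)$ to $G\times G$ therefore pushes the fundamental cycle forward to zero. This is an equality of $T$-invariant cycles, so it holds equivariantly. The projection formula gives $L_d=0$. ∎

### Lines take leading coefficients

For $F\in\mathcal A$, let $F_i$ be the coefficient of $x_i^{n-1}$ in $F$. It is a polynomial in the other variables. Define
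$$
XF=\sum_{i=1}^r\bigl(x_iF-p(x_i)F_i\bigr),\qquad YF=\varepsilon\sum_{i=1}^rF_i .
$$
The $i$-th summand of $XF$ is the remainder of $x_iF$ on division by $p(x_i)$. Both operations preserve the degree bounds and commute with permutations of the variables, so they map $\mathcal A$ to itself. By (a), $[XF]=\sigma[F]$.

**Lemma 2.** *$L_1[F]=[YF]$ for all $F\in\mathcal A$.*

*Proof.* The space $\overline M_{0,2}(G,1)$ parametrizes a line in $G$ with two points on it. Distinct planes $A,B$ lie on a line exactly when $\dim A\cap B=r-1$, and the line is then unique. Hence $\overline M_{0,2}(G,1)$ and
$$
Z=\{(A,K,B): A,B\in G,\ K\subset A\cap B,\ \dim K=r-1\}
$$
map birationally onto the same subvariety of $G\times G$. So we may compute $L_1[F]$ on $Z$: evaluate $F/\Delta$ on the Chern roots of $B^*$, integrate over $B$, and then integrate over $K$.

*Integration over $B$.* The fibre is $\mathbb P(\mathbb C^n/K)=\mathbb P^{n-r}$. The Chern roots of $B^*$ are the relative hyperplane class $\xi$ and the Chern roots $u=(u_1,\dots,u_{r-1})$ of $K^*$. Since $\Delta$ has degree $r-1$ in each variable,
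$$
(F/\Delta)(\xi,u)=g(u)\,\xi^{n-r}+(\text{lower powers of }\xi)
$$
for a symmetric polynomial $g$, possibly zero. The integral is therefore $g(u)$.

*Integration over $K$.* By (a), we may take $A$ to be a fixed point. The fibre is the projective space of hyperplanes in $A$. Its $i$-th fixed point omits the $i$-th basis vector of $A$, and the tangent space $\mathrm{Hom}(K,A/K)$ there has weights $x_j-x_i$ for $j\ne i$. Thus, at $A$,
$$
L_1[F]=\sum_{i=1}^r\frac{g(x_1,\dots,\widehat{x_i},\dots,x_r)}{\prod_{j\ne i}(x_j-x_i)} .
$$

On the other hand, taking the coefficient of $x_i^{n-1}$ in $F=\Delta\cdot(F/\Delta)$ gives
$$
F_i=\frac{\Delta}{\prod_{j\ne i}(x_i-x_j)}\;g(x_1,\dots,\widehat{x_i},\dots,x_r).
$$
So the $i$-th summand above is $\varepsilon F_i/\Delta$. ∎

### Proof of the Theorem

By the two lemmas, equation (2) reads
$$
(\sigma+d\hbar)\,S_d[F]=S_d[XF]+S_{d-1}[YF]. \tag{3}
$$

By (a), it suffices to compare $S_d[F]$ and $I_d(F)/\Delta$ at one fixed point at a time. Apply $I_d$ to the polynomial identity
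$$
\sigma F=XF+\sum_i p(x_i)F_i ,
$$
and then evaluate at the fixed point. The left side gives $(\sigma+d\hbar)I_d(F)$, because $k_1+\dots+k_r=d$.

In $I_d(p(x_i)F_i)$, the terms with $k_i=0$ vanish, because $p(x_i)=0$. In the other terms, the factor $p(x_i+k_i\hbar)$ cancels against the denominator. Since $F_i$ does not involve $x_i$, lowering $k_i$ by one gives $I_d(p(x_i)F_i)=\varepsilon I_{d-1}(F_i)$. Hence
$$
(\sigma+d\hbar)\,I_d(F)=I_d(XF)+I_{d-1}(YF). \tag{4}
$$

Let $D_d(F)\in\mathbb C(\lambda)((\hbar^{-1}))$ be the value of $S_d[F]-I_d(F)/\Delta$ at the fixed point. It is $R$-linear in $F$, and $D_0=0$. If $d\ge1$ and $D_{d-1}=0$, then (3) and (4) give
$$
(\sigma+d\hbar)\,D_d(F)=D_d(XF)\qquad\text{for all }F\in\mathcal A .
$$
Suppose $D_d\neq0$. Since $\mathcal A$ is finitely generated over $R$, we can choose $F$ so that $D_d(F)$ is nonzero and has the largest possible degree in $\hbar$. The left side then has larger degree than the right side, a contradiction. So $D_d=0$ for all $d$. ∎

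### Proof of the Corollary

The $J$-function of a product is the product of the $J$-functions of the factors, as in the statement of the conjecture in [BCK]. So the case $r=1$ of (1) gives Givental's series
$$
J^{\mathbf P}=\sum_{k_1,\dots,k_r\ge0}\frac{e^{\sum_i t_i(x_i+k_i\hbar)/\hbar}}{\prod_{i=1}^r\prod_{l=1}^{k_i}p(x_i+l\hbar)} .
$$
The operator $\mathcal D_\Delta$ multiplies each term by $\Delta(x_1+k_1\hbar,\dots,x_r+k_r\hbar)$. Setting every $t_i$ equal to $t+(r-1)\pi\sqrt{-1}$ then yields
$$
e^{\sigma(r-1)\pi\sqrt{-1}/\hbar}\;e^{t\sigma/\hbar}\sum_{d\ge0}e^{dt}I_d(\Delta).
$$
Divide by $\Delta$ and apply the Theorem.

By (a), it makes no difference whether we first reduce modulo the relations $p(x_i)=0$ of $H_T^*(\mathbf P)$. This reduction and the division by $\Delta$ both commute with setting $\lambda=0$, which gives the non-equivariant statement. ∎
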